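# The semiparametric Bernstein–von Mises theorem is attainable exactly when efficient estimation is possible

Claude

*Autonomous unpublished manuscript*

**Abstract.** Semiparametric Bernstein–von Mises (BvM) theorems typically need stronger conditions on dimension or smoothness than efficient estimation does. We show that this gap can always be closed by the choice of prior. In any dominated, locally asymptotically normal model, there are proper, data-independent priors satisfying the BvM theorem in total variation for a given finite-dimensional target if and only if the target can be estimated efficiently and its efficient variance consistently. In i.i.d. models the variance condition is automatic. No condition is placed on the size of the nuisance space. Under a quantitative form of efficiency, one prior serves all sample sizes; this answers a question of Castillo and Rousseau on the quadratic functional. For $p$-dimensional models of smoothness $s$, the exact condition on the dimension is $p=o(n^{1-1/s})$. The main tool is a dimension-free oracle inequality for priors.

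## 1. Introduction

Let the data have law $P_\upsilon$, where $\upsilon$ is high- or infinite-dimensional, and let $\theta=\psi(\upsilon)\in\mathbb R^q$ be the target. The semiparametric BvM property says that the marginal posterior of $\theta$ is asymptotically Gaussian, centred at an efficient estimator, with the efficient variance. It makes credible sets efficient confidence sets. We ask how large a model can be before this property becomes unattainable.

### Previous results

*Growing dimension.* Panov and Spokoiny [PS] proved the property for a $p$-dimensional parameter when $p^3/n\to0$. They also gave a model and a prior for which centring at the profile maximum likelihood estimator fails at $p\asymp n^{1/3}$. Katsevich [K] reached $p^2/n\to0$ for the full posterior in generalized linear and multinomial models.

For the flat prior, $\sqrt n$ is a real barrier even for smooth scalar targets. With data $N(\upsilon,I_p)$, target $\upsilon_1+\sum_{j\ge2}\upsilon_j^2$ and truth $0$, the posterior is off centre by about $2p/n$. Refined Laplace approximations [S], some valid almost up to $p\asymp n$ [KK], describe the posterior of a given prior but do not remove such a bias.

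*Infinite dimension.* The general theorems [C, BK, RR, CR, R] give sufficient conditions, including a stability or no-bias condition on the prior. When it fails, one tailors the prior to a particular model [RV], or corrects the posterior or the functional afterwards [CR, YFHR, R]. For the squared norm in Gaussian white noise, efficient estimation is possible at Sobolev smoothness $\beta>1/4$. Castillo and Rousseau obtain a BvM theorem after subtracting a bias, and leave open whether some prior gives one without a bias term in general [CR, after Theorem 3.1].

*General existence results.* Ritov, Bickel, Gamst and Kleijn [RBGK] ask whether Bayesian methods can match frequentist ones in large models. They give many negative examples for natural priors, and tailored repairs in examples. They show that a uniformly $\sqrt n$-consistent estimator implies $\sqrt n$-consistency of the posterior at prior-almost every parameter, and that priors attaining minimax rates exist in principle. Müller and Norets [MN] and Duanmu, Roy and Smith [DRS] prove, for finite or compact parameter spaces, that some prior gives credible sets with frequentist coverage at a fixed level. These general results do not give a Gaussian posterior with efficient centre and variance.

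### New results

1. **Equivalence** (Theorem 3, Corollary 4). BvM priors exist if and only if efficient studentized estimators exist. This holds pointwise and uniformly, for every fixed $q$, with no entropy, testing or compactness assumption. The same priors can also contract on the full parameter at a prescribed rate attained by some estimator.

2. **One prior for all $n$** (Theorems 6 and 7). If least favourable submodels are smooth and efficiency holds with a polylogarithmic rate, the prior need not depend on $n$. One prior gives the uncorrected BvM theorem for the squared norm at every nonzero signal of any smoothness $\beta>1/4$.

3. **The critical dimension** (Theorem 8). All $p$-dimensional i.i.d. models of smoothness $s>1$ admit uniform BvM priors if and only if $p=o(n^{1-1/s})$. For a logistic regression coefficient, any $p\le n^{1-\epsilon}$ is allowed.

All three rest on a finite-sample inequality (Theorem 1). In any experiment, one prior does almost as well as each prior $W$ does on data generated from $W$ itself.

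These are existence theorems for well-specified models. The prior is an approximate minimizer of an explicit convex functional. It depends on the model, the target and an estimation rule, but not on the data. We make no claim about computational cost.

### Conventions

An *experiment* is a jointly measurable family of probability densities $f_\upsilon(x)$ with respect to a σ-finite measure $\mu$, indexed by an arbitrary measurable space $\Upsilon$. A *prior* is a probability measure on $\Upsilon$. Targets are measurable. For a finite measure $W$ on $\Upsilon$, put
$$f_W=\int f_\upsilon\,W(d\upsilon),\qquad dP_W=f_W\,d\mu,\qquad W^x(d\upsilon)=\frac{f_\upsilon(x)\,W(d\upsilon)}{f_W(x)} .$$
We write $W^x_\psi$ for the law of $\psi$ under the posterior $W^x$. For measures, $\|\nu-\nu'\|=\sup_A|\nu(A)-\nu'(A)|$. Where a posterior is undefined, its error is given the maximal value 1.

## 2. An oracle inequality for priors

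A *loss* is a function $\ell(\nu,x)\in[0,1]$ of a probability measure $\nu$ on $\Upsilon$ and an observation $x$. We require it to be convex and 1-Lipschitz in $\nu$, and $\ell_W(x):=\ell(W^x,x)$ to be measurable for every $W$. The main example is
$$\ell(\nu,x)=\|\nu\circ\psi^{-1}-Q_x\|,\tag{1}$$
where $Q_x$ is a Markov kernel into $\mathbb R^q$, the marginal posterior that we would like to have.

**Theorem 1.** *Take finitely or countably many experiments with the same parameter space, indexed by $n$, with losses $\ell_n$ and weights $c_n>0$. For $r>1$ and priors $\Pi,W$, put*
$$R(\Pi,W)=\Big(\sum_n c_n\,E_{n,W}\,\ell_{n,\Pi}^{\,r}\Big)^{1/r}.$$
*For every $\varepsilon>0$ there is a prior $\Pi$ such that*
$$R(\Pi,W)\le\frac r{r-1}\,R(W,W)+\varepsilon\qquad\text{for every prior }W.\tag{2}$$
*Moreover, $P_{n,W}\ll P_{n,\Pi}$ for all $n$ whenever $R(W,W)<\infty$.*

We use two classical facts.

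* **Ekeland's principle** [E]. Let $\Phi:M\to[0,\infty]$ be lower semicontinuous on a complete metric space and not identically infinite. For every $\eta>0$ there is $\Lambda$ with $\Phi(\Lambda)<\infty$ and $\Phi(\Lambda')\ge\Phi(\Lambda)-\eta\,d(\Lambda,\Lambda')$ for all $\Lambda'$.
* **The Halmos–Savage lemma** [HS]. A family of probability measures dominated by a σ-finite measure has a countable subfamily with the same common null sets.

*Proof.* **Step 1: a convex functional.** In one experiment, put $F_\Lambda=f_\Lambda\ell_\Lambda^r$ for a finite measure $\Lambda$. Bayes' formula gives
$$(\Lambda+\Gamma)^x=(1-\alpha)\Lambda^x+\alpha\Gamma^x,\qquad\alpha=\frac{f_\Gamma}{f_\Lambda+f_\Gamma}.$$
By convexity of the loss and of $y\mapsto y^r$,
$$F_{\Lambda+\Gamma}\le\frac{(f_\Lambda\ell_\Lambda+f_\Gamma\ell_\Gamma)^r}{(f_\Lambda+f_\Gamma)^{r-1}}\le F_\Lambda+F_\Gamma .\tag{3}$$
Since $|\ell_{\Lambda+\Gamma}-\ell_\Lambda|\le\alpha$, we also have $|F_{\Lambda+\Gamma}-F_\Lambda|\le(r+1)f_\Gamma$. These bounds remain true where a density vanishes, with $0/0=0$. Comparing two measures with their minimum shows that $\Lambda\mapsto\int F_\Lambda\,d\mu$ is continuous in total variation. Hence
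$$\Phi(\Lambda)=\sum_nc_n\int F_{n,\Lambda}\,d\mu_n$$
is lower semicontinuous, subadditive and positively homogeneous. For a prior, $\Phi(W)=R(W,W)^r$.

**Step 2: the prior.** Let $\mathcal W$ be the set of priors with $\Phi(W)<\infty$. If it is empty there is nothing to prove. Otherwise, apply the Halmos–Savage lemma for each $n$. This gives $W_1,W_2,\ldots\in\mathcal W$ such that
$$\Lambda_0=\sum_j\frac{2^{-j}W_j}{1+\Phi(W_j)}$$
satisfies $P_{n,W}\ll P_{n,\Lambda_0}$ for all $n$ and all $W\in\mathcal W$. By Step 1, $\Phi(\Lambda_0)\le1$.

The finite measures $\Lambda\ge\Lambda_0$ form a complete metric space. Ekeland's principle with $\eta=(r-1)\varepsilon^r$ gives one with $\Phi(\Lambda)<\infty$ and
$$\Phi(\Lambda+tW)-\Phi(\Lambda)\ge-\eta t\qquad\text{for all priors $W$ and all }t>0.\tag{4}$$
Put $\Pi=\Lambda/\Lambda(\Upsilon)$. It has the same posteriors as $\Lambda$, and the stated absolute continuity holds.

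**Step 3: the first-order condition.** Fix $W\in\mathcal W$ and write $a=\ell_{n,\Pi}$, $b=\ell_{n,W}$. Almost everywhere on $\{f_{n,W}>0\}$ we have $f_{n,\Lambda}>0$. Apply (3) with $\Gamma=tW$. Its second inequality gives
$$\frac{F_{n,\Lambda+tW}-F_{n,\Lambda}}t\le f_{n,W}\,b^r .$$
Differentiating its middle term at $t=0$ gives
$$\limsup_{t\downarrow0}\frac{F_{n,\Lambda+tW}-F_{n,\Lambda}}t\le f_{n,W}\big(ra^{r-1}b-(r-1)a^r\big).$$
The first bound is integrable against $\sum_n c_n\mu_n$, because $\Phi(W)<\infty$. The reverse Fatou lemma and (4) therefore yield
$$\sum_nc_nE_{n,W}\big[ra^{r-1}b-(r-1)a^r\big]\ge-\eta.\tag{5}$$

Let $A=R(\Pi,W)$ and $B=R(W,W)$. Young's inequality, $ra^{r-1}b\le\frac{r-1}2a^r+C_rb^r$, together with (5) shows that $A<\infty$. Hölder's inequality in (5) then gives
$$A^{r-1}\big((r-1)A-rB\big)\le(r-1)\varepsilon^r .$$
This is impossible if $A>\frac r{r-1}B+\varepsilon$. ∎

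Optimizing over priors and using the first-order condition is familiar from least favourable priors. The final use of Hölder's inequality is as in Doob's $L^r$ inequality.

We will apply (2) to priors $W$ on $q$-dimensional submodels. The next lemma adapts a device from the proof of [V, Theorem 10.1].

**Lemma 2.** *Let $(\upsilon_t)_{t\in B}$, $B\subset\mathbb R^q$, be a measurable family with $\psi(\upsilon_t)=t$. Let $w$ be a probability density vanishing outside $B$, and let $W$ be the image of $w(t)\,dt$ under $t\mapsto\upsilon_t$. Let $Q_x$ have a positive, jointly measurable density $g_x$. Put*
$$\Delta(t,x)=\int\Big(1-\frac{w(t')\,f_{\upsilon_{t'}}(x)\,g_x(t)}{w(t)\,f_{\upsilon_t}(x)\,g_x(t')}\Big)_+g_x(t')\,dt',$$
*where the numerator is zero for $t'\notin B$. Then, for every convex nondecreasing $\varphi:[0,1]\to[0,\infty)$,*
$$E_W\,\varphi\big(\|W^X_\psi-Q_X\|\big)\le\int w(t)\,E_{\upsilon_t}\varphi(\Delta(t,X))\,dt .$$

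*Proof.* The posterior density of $t$ is $\pi_x(t)=w(t)f_{\upsilon_t}(x)/f_W(x)$. The fraction in $\Delta$ has mean $g_x(t)/\pi_x(t)$ under $g_x(t')\,dt'$. By Jensen's inequality,
$$\|W^x_\psi-Q_x\|=\int(1-g_x/\pi_x)_+\,\pi_x\,dt\le\int\Delta(t,x)\,\pi_x(t)\,dt.$$
Apply $\varphi$, use Jensen's inequality again, and integrate against $f_W\,d\mu$. ∎

These results already give a finite-sample BvM bound. Let $\Pi$ come from Theorem 1 with one experiment and the loss (1). For every $\upsilon$, every $W$ as in Lemma 2 and every $M>0$, splitting on the event $\{f_\upsilon>Mf_W\}$ gives
$$E_\upsilon\|\Pi^X_\psi-Q_X\|^r\le P_\upsilon(f_\upsilon>Mf_W)+M\Big[\frac r{r-1}\Big(\int w(t)E_{\upsilon_t}\Delta(t,X)^r\,dt\Big)^{1/r}+\varepsilon\Big]^r .$$
The right side involves only $Q$, the true law and one $q$-dimensional submodel.

## 3. The equivalence theorem

Consider experiments $(P_{n,\upsilon})_{\upsilon\in\Upsilon_n}$ and targets $\psi_n:\Upsilon_n\to\mathbb R^q$, with $q$ fixed. For a sequence $\upsilon_n\in\Upsilon_n$, write $P_n=P_{n,\upsilon_n}$ and $\theta_n=\psi_n(\upsilon_n)$.

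**Definition.** A *regular sequence* consists of parameters $\upsilon_n$, positive definite matrices $D_n$, and random vectors $\xi_n\Rightarrow N(0,I_q)$ under $P_n$, with the following property. For every $K$ and all large $n$, there are measurable maps $h\mapsto\upsilon_n(h)\in\Upsilon_n$ on $\{|h|\le K\}$ such that, for each $h$,
$$\psi_n(\upsilon_n(h))=\theta_n+D_n^{-1}h,\qquad\log\frac{f_{n,\upsilon_n(h)}}{f_{n,\upsilon_n}}=h\cdot\xi_n-\frac{|h|^2}2+o_{P_n}(1).\tag{6}$$

This is local asymptotic normality along an approximately least favourable submodel. The matrix $D_n^2$ is the efficient information and $\xi_n$ is the normalized efficient score. The submodel may change with $n$, so an exactly least favourable direction need not exist.

**Theorem 3.** *For any collection $\mathcal S$ of regular sequences, the following are equivalent.*

*(a) There are statistics $T_n\in\mathbb R^q$ and positive definite $V_n$ such that, along every sequence in $\mathcal S$,*
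$$D_n(T_n-\theta_n)=\xi_n+o_{P_n}(1),\qquad D_nV_nD_n=I_q+o_{P_n}(1).$$

*(b) There are priors $\Pi_n$ on $\Upsilon_n$ such that, along every sequence in $\mathcal S$,*
$$\big\|(\Pi_n)^X_{\psi_n}-N(\theta_n+D_n^{-1}\xi_n,\;D_n^{-2})\big\|=o_{P_n}(1).\tag{BvM}$$

*Suppose in addition to (a) that there are jointly measurable metrics $d_n$, numbers $\epsilon_n$ and estimators $\hat\upsilon_n$ such that, along every sequence in $\mathcal S$, we have $P_n(d_n(\hat\upsilon_n,\upsilon_n)>\epsilon_n)\to0$, and the submodels in (6) satisfy $d_n(\upsilon_n(h),\upsilon_n)\le\epsilon_n$ for large $n$. Then the priors in (b) can be chosen so that also*
$$\Pi_n^X\{\upsilon:d_n(\upsilon,\upsilon_n)>3\epsilon_n\}=o_{P_n}(1).$$

Constant sequences give the pointwise version. Taking all sequences in given subsets of $\Upsilon_n$ gives the uniform version.

*Proof.* **(b) implies (a).** Enumerate the nondegenerate Gaussian laws with rational parameters. Let $N(T_n,V_n)$ be the first whose distance to the marginal posterior is within $1/n$ of the infimum. By (b), the triangle inequality and affine invariance,
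$$\big\|N\big(D_n(T_n-\theta_n)-\xi_n,\;D_nV_nD_n\big)-N(0,I_q)\big\|=o_{P_n}(1).$$
This is equivalent to (a).

**(a) implies (b).** Apply Theorem 1 to the $n$th experiment alone, with the loss (1) and
$$Q_X=N(T_n,V_n),\qquad r=q+1,\qquad\varepsilon=1/n .$$
Call the resulting prior $\Pi_n$. Fix a sequence in $\mathcal S$ and $K\ge2$. Below, constants depend only on $q$. Define the probability density
$$w_K(h)=cK^{-q}(1-|h|/K)_+^r .$$
Let $H$ have density $w_K$, and let $W_n$ be the law of $\upsilon_n(H)$.

*Step 1: the Gaussian limit.* Let $\gamma,\gamma'$ be standard Gaussian vectors, with $H,\gamma,\gamma'$ independent. Let $b_K(z)$ be the total variation distance between $N(z,I_q)$ and the law of $H$ given $H+\gamma=z$. It is continuous in $z$.

In this Gaussian shift experiment, the factors $f$ and $g$ in Lemma 2 cancel. Hence
$$\beta_K:=E\,b_K(H+\gamma)^r\le E\Big(1-\frac{w_K(H+\gamma+\gamma')}{w_K(H)}\Big)_+^r .$$
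Since $1-y^r\le r(1-y)$ for $0\le y\le 1$,
$$\Big(1-\frac{w_K(h')}{w_K(h)}\Big)_+\le\frac{r|h'-h|}{K(1-|h|/K)}\qquad(|h|<K).\tag{7}$$
On integration against $w_K$, the factor $(1-|h|/K)^r$ cancels. Thus
$$\beta_K\le CK^{-r}.\tag{8}$$

Next put $Z(z)=\int w_K(h)e^{h\cdot z-|h|^2/2}dh$, the density of $H+\gamma$ relative to that of $\gamma$. Restricting to $|h|\le1$ and using symmetry gives
$$Z(z)\ge c'K^{-q}\qquad\text{for all }z.\tag{9}$$

*Step 2: passage to the limit.* We use the following fact twice. If nonnegative variables with means at most 1 converge in law to a variable with mean 1, then their means tend to 1 and they are uniformly integrable.

By (6), this applies to $L_n(h)=f_{n,\upsilon_n(h)}/f_{n,\upsilon_n}$. So, for each $h$ and $M$,
$$E_n\Big[\big|L_n(h)-e^{h\cdot\xi_n-|h|^2/2}\big|\,1\{|\xi_n|\le M\}\Big]\to0.$$
These expectations are at most $1+e^{KM}$. Dominated convergence and tightness of $\xi_n$ give
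$$\int w_K(h)\,\big|L_n(h)-e^{h\cdot\xi_n-|h|^2/2}\big|\,dh=o_{P_n}(1).\tag{10}$$
In particular,
$$Z_n:=f_{n,W_n}/f_{n,\upsilon_n}=Z(\xi_n)+o_{P_n}(1).$$

By (9) and (10), the posterior of $H$ under $W_n$ is within $o_{P_n}(1)$ of the posterior in Step 1 at $z=\xi_n$. By (a), in the coordinate $h=D_n(\theta-\theta_n)$, the law $Q_X$ is within $o_{P_n}(1)$ of $N(\xi_n,I_q)$. Therefore
$$\ell_{W_n}=b_K(\xi_n)+o_{P_n}(1).\tag{11}$$

The fact above also applies to $Z_n$. So $Z_n$ is uniformly integrable, and the part of $P_{n,W_n}$ singular to $P_n$ has mass $1-E_nZ_n\to0$. Consequently
$$E_{n,W_n}\ell_{W_n}^r\to E\big[Z(\gamma)b_K(\gamma)^r\big]=\beta_K .$$

*Step 3: from the average to the true parameter.* Theorem 1 and (8) now give
$$\limsup_nE_n\big[Z_n\ell_{\Pi_n}^r\big]\le\limsup_nE_{n,W_n}\ell_{\Pi_n}^r\le CK^{-r}.$$
By (9), $P_n(Z_n<c'K^{-q}/2)\to0$. Hence
$$\limsup_nE_n\ell_{\Pi_n}^r\le CK^{q-r}=C/K .$$
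The priors $\Pi_n$ do not depend on $K$. Letting $K\to\infty$ gives $\ell_{\Pi_n}=o_{P_n}(1)$, which together with (a) is (BvM).

**Contraction.** Use instead the maximum of (1) and $\nu\{\upsilon:d_n(\upsilon,\hat\upsilon_n(x))>2\epsilon_n\}$. This is again a loss. At $\nu=W_n^X$, the second quantity equals
$$Z_n^{-1}\int w_K(h)\,L_n(h)\,1\{d_n(\upsilon_n(h),\hat\upsilon_n)>2\epsilon_n\}\,dh .$$
The integral tends to zero in $P_n$-mean, by uniform integrability of each $L_n(h)$ and dominated convergence. So (11) still holds and the rest of the proof is unchanged. The triangle inequality gives the claim. ∎

The use of widening priors goes back to Blyth's admissibility argument [B]. There, Stein's phenomenon obstructs the argument when $q\ge3$. Here we avoid any such restriction because Theorem 1 allows $r>q$.

### Fixed i.i.d. models

Let $X_1,\dots,X_n$ be i.i.d. from a fixed model, and let $\Upsilon^\circ\subset\Upsilon$. At each $\upsilon\in\Upsilon^\circ$, let the efficient score $\tilde S_\upsilon$ have nonsingular covariance $\tilde I_\upsilon$.

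We use only the following property of the efficient score. It is an $L^2(P_\upsilon)$-limit of scores of measurable submodels $t\mapsto\upsilon_t$, defined near $0\in\mathbb R^q$ and differentiable in quadratic mean at $0$, with $\upsilon_0=\upsilon$ and $\psi(\upsilon_t)=\psi(\upsilon)+t$. In a model with parameter $(\theta,\eta)$, these are the usual paths $(\theta+t,\eta_t)$.

**Corollary 4.** *In this setting, there are priors $\Pi_n$ satisfying (BvM) at every $\upsilon\in\Upsilon^\circ$ if and only if there are estimators satisfying*
$$\sqrt n\,(T_n-\psi(\upsilon))=\frac1{\sqrt n}\sum_{i=1}^n\tilde I_\upsilon^{-1}\tilde S_\upsilon(X_i)+o_{P_\upsilon}(1)\qquad\text{for every }\upsilon\in\Upsilon^\circ .$$

*Proof.* Take $D_n^2=n\tilde I_\upsilon$ and $\xi_n=D_n^{-1}\sum_i\tilde S_\upsilon(X_i)$. Differentiability in quadratic mean gives the local asymptotic normality expansion along every convergent sequence of local parameters [V, Theorem 7.2]. Its remainder therefore tends to zero in probability at a rate uniform over bounded $h$. Moving through the approximating submodels slowly enough as $n\to\infty$ gives (6). So the constant sequences are regular.

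It remains to build $V_n$ from $T_n$. Form $N=\lfloor\sqrt n\rfloor$ pairs of disjoint blocks of size $m=\lfloor\sqrt n/2\rfloor$. Let $Y_j$ be $\sqrt{m/2}$ times the difference of the values of $T_m$ on the $j$th pair. The $Y_j$ are i.i.d. and converge in law to $N(0,\tilde I_\upsilon^{-1})$. Hence
$$-2\log\Big(\frac1N\sum_{j=1}^N\cos(a\cdot Y_j)\Big)\to a^\top\tilde I_\upsilon^{-1}a\quad\text{in probability}.\tag{12}$$
The values at $a=e_i+e_j$, $i\le j$, determine a symmetric matrix $nV_n$. Replace it by the identity if it is undefined or not positive definite. Then $nV_n\to\tilde I_\upsilon^{-1}$ in probability, and Theorem 3 applies. ∎

## 4. One prior for all sample sizes

Now $\Upsilon$ and $\psi$ do not depend on $n$. Write $\lambda=\log n$, with $n\ge3$. A *submodel through* $\upsilon$ is a measurable family $(\upsilon_t)_{t\in B}$, where $B$ is an open ball centred at $\theta=\psi(\upsilon)$, with $\upsilon_\theta=\upsilon$ and $\psi(\upsilon_t)=t$.

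An event is *very likely* if its $P_{n,\upsilon_t}$-probability is $1-O(n^{-q-2})$. In this section, $O$-terms are uniform in $t\in B$ but may depend on the submodel.

**Proposition 5.** *Fix statistics $T_n$ and positive definite $V_n$. There is a prior $\Pi$, independent of $n$, with the following property. Suppose that a submodel through $\upsilon$ satisfies these two conditions.*

*(i) $\sup_{|t-\theta|\le1/n}\|P_{n,\upsilon_t}-P_{n,\upsilon}\|\to0$.*

*(ii) There are symmetric matrices $I_t$, with eigenvalues in a compact subset of $(0,\infty)$, and random vectors $\zeta_{n,t}$ such that, very likely,*
$$|\zeta_{n,t}|=O(\sqrt\lambda),\qquad\sqrt n\,(T_n-t)=I_t^{-1}\zeta_{n,t}+O(\lambda^{-3}),\qquad nV_n=I_t^{-1}+O(\lambda^{-4}),$$
*and, for all $t'=t+h/\sqrt n\in B$ with $|h|\le\lambda$,*
$$\log\frac{f_{n,\upsilon_{t'}}}{f_{n,\upsilon_t}}=h\cdot\zeta_{n,t}-\tfrac12h^\top I_th+O(\lambda^{-2}).\tag{13}$$

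*Then $\Pi$ satisfies (BvM) at $\upsilon$, with $D_n^2=nI_\theta$ and $\xi_n=I_\theta^{-1/2}\zeta_{n,\theta}$.*

*Proof.* Let $Q_n=N(T_n,V_n)$, with density $g_n$. Apply Theorem 1 to all the experiments at once, with
$$r=2,\qquad \varepsilon=1,\qquad c_n=n^q,\qquad\ell_n(\nu,x)=\big(\|\nu\circ\psi^{-1}-Q_n\|-1/\lambda\big)_+ .$$
This defines $\Pi$.

Take a submodel as in the statement, and let $\rho$ be the radius of $B$. Put $u(t)=(1-|t-\theta|/\rho)_+$ and $w\propto u^{4q+8}$. Let $W$ be the corresponding prior. The set $\{u\le n^{-1/4}\}$ has $w$-mass $O(n^{-q-2})$.

Fix $t$ outside this set and work on the event in (ii). For large $n$, the window $|t'-t|\le\lambda/\sqrt n$ lies in $B$. Three estimates hold.

* The complement of the window has $Q_n$-mass $O(\lambda^{-2})$, by Chebyshev's inequality.
* In the window, $(1-w(t')/w(t))_+=O(\lambda n^{-1/4})$, as in (7).
* In the window, $\log(g_n(t')/g_n(t))$ also has the expansion (13), by the estimates on $T_n$ and $V_n$.

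Since $(1-ab)_+\le(1-a)_++(1-b)_+$ for $a,b\ge0$, we get $\Delta(t,X)=O(\lambda^{-2})$. This is at most $1/\lambda$ for large $n$.

Lemma 2 with $\varphi(y)=(y-1/\lambda)_+^2$ now gives $E_{n,W}\ell_{n,W}^2=O(n^{-q-2})$. Thus $R(W,W)<\infty$, and so $R(\Pi,W)<\infty$. In particular,
$$n^q\int w(t)\,E_{n,\upsilon_t}\ell_{n,\Pi}^2\,dt\to0.$$
Since $w$ is bounded below near $\theta$, the average of $E_{n,\upsilon_t}\ell_{n,\Pi}^2$ over $|t-\theta|\le1/n$ tends to zero. By (i), $E_{n,\upsilon}\ell_{n,\Pi}^2\to0$. Finally, (ii) at $t=\theta$ shows that $Q_n$ is within $o_P(1)$ of the Gaussian law in (BvM). ∎

In i.i.d. models, the high-probability requirement follows from a much weaker one.

**Theorem 6.** *In a fixed i.i.d. model, let $T_n$ be any estimators. There is a prior, independent of $n$, that satisfies (BvM) at every $\upsilon$ through which passes a submodel with the following properties.*

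*(a) The densities $f_{\upsilon_t}$ have a common support, on which the first three $t$-derivatives of $\log f_{\upsilon_t}(x)$ are uniformly bounded. The information $I_t$ of the score $S_t$ is uniformly positive definite.*

*(b) Uniformly in $t\in B$,*
$$P_{\upsilon_t}\Big(\Big|\sqrt n\,(T_n-t)-\frac1{\sqrt n}\sum_{i=1}^nI_t^{-1}S_t(X_i)\Big|>(\log n)^{-11}\Big)=O\big((\log n)^{-11}\big).$$

*Here $D_n^2=nI_\theta$ and $\xi_n=D_n^{-1}\sum_iS_\theta(X_i)$.*

*Proof.* We check Proposition 5 with $\zeta_{n,t}=n^{-1/2}\sum_iS_t(X_i)$ and an improved estimator.

The squared Hellinger distance between $P_{n,\upsilon_t}$ and $P_{n,\upsilon}$ is $O(n|t-\theta|^2)$, which gives (i). Taylor's formula and Hoeffding's inequality show that, very likely, $|\zeta_{n,t}|=O(\sqrt\lambda)$ and (13) holds with error $O(\lambda^3/\sqrt n)$.

Define $V_n$ by (12). By (b) and the expansion of the characteristic function of a sum of bounded variables,
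$$E\cos(a\cdot Y_1)=\exp(-a^\top I_t^{-1}a/2)+O(\lambda^{-11}).$$
By Hoeffding's inequality, very likely $nV_n=I_t^{-1}+O(\lambda^{-11})$.

To improve $T_n$, we use a variant of the median-of-means device. Form $k=\lceil\lambda^{10}\rceil$ blocks of size $m=\lfloor n/k\rfloor$. Let $T^{(j)}$ be the value of $T_m$ on block $j$, and let $M$ be the coordinatewise median of these values. Replace $T^{(j)}$ by $M$ whenever $|T^{(j)}-M|>\lambda/\sqrt m$. Let $T_n^*$ be the average of the resulting values.

Put $G_j=m^{-1/2}\sum_{i\in\text{block }j}I_t^{-1}S_t(X_i)$. Very likely $\max_j|G_j|=O(\sqrt\lambda)$. Call block $j$ *bad* if
$$|\sqrt m\,(T^{(j)}-t)-G_j|>(\log m)^{-11}.$$
By (b) and independence, the probability of at least $\lambda$ bad blocks is at most $(Ck\lambda^{-11})^{\lambda}$ for large $n$. This decays faster than every power of $n$.

So, very likely, there are fewer than $\lambda$ bad blocks and $|M-t|=O(\sqrt{\lambda/m})$. Then, for large $n$, only bad blocks are altered, and all resulting values lie within $2\lambda/\sqrt m$ of $t$. Hence
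$$\sqrt m\,(T_n^*-t)=\frac1k\sum_jG_j+O(\lambda^{-11}+\lambda^2/k).$$
Multiply by $\sqrt{n/m}\asymp\lambda^5$, and restore the fewer than $k$ omitted observations at a cost of $O(k/\sqrt n)$. This gives
$$\sqrt n\,(T_n^*-t)=I_t^{-1}\zeta_{n,t}+O(\lambda^{-3}).$$
The statistics $T_n^*$ and $V_n$ do not depend on the submodel, so Proposition 5 applies. ∎

We can now answer the question of [CR].

**Theorem 7.** *Observe $X_j=\upsilon_j+n^{-1/2}Z_j$, $j\ge1$, where $\upsilon\in\ell^2$ and the $Z_j$ are independent standard Gaussians. Let $\psi(\upsilon)=\sum_j\upsilon_j^2$. There is one prior $\Pi$ on $\ell^2$ such that*
$$\Big\|\Pi^X_\psi-N\Big(\psi(\upsilon)+\frac2{\sqrt n}\sum_j\upsilon_jZ_j,\ \frac{4\psi(\upsilon)}n\Big)\Big\|\to0\quad\text{in probability}$$
*at every $\upsilon\ne0$ for which $\sum_jj^{2\beta}\upsilon_j^2<\infty$ for some $\beta>1/4$.*

*Proof.* The $n$th experiment is dominated by $P_{n,0}$. Put
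$$J=\lceil n/\lambda^7\rceil,\qquad T_n=\sum_{j\le J}(X_j^2-1/n),\qquad nV_n=4\max(T_n,1/n).$$
Given $\upsilon$, let $e=\upsilon/|\upsilon|$ and $\upsilon_t=\sqrt t\,e$ for $t\in(\theta/2,3\theta/2)$. The distance in (i) is at most $\sqrt n\,|\sqrt t-\sqrt\theta|$, so (i) holds.

Under $\upsilon_t$, put $G=\sum_je_jZ_j$, $I_t=1/(4t)$ and $\zeta_{n,t}=G/(2\sqrt t)$. Very likely $|G|=O(\sqrt\lambda)$. The log-likelihood ratio in (13) equals $yG-y^2/2$, where
$$y=\sqrt n\,(\sqrt{t'}-\sqrt t)=\frac h{2\sqrt t}+O(\lambda^2/\sqrt n).$$
This proves (13). Also,
$$\sqrt n\,(T_n-t)-2\sqrt t\,G=-t\sqrt n\sum_{j>J}e_j^2-2\sqrt t\sum_{j>J}e_jZ_j+\frac1{\sqrt n}\sum_{j\le J}(Z_j^2-1).$$
We have $\sum_{j>J}e_j^2=O(J^{-2\beta})$ with $\beta>1/4$. So the first two terms are very likely $O(n^{-c})$ for some $c>0$. By Bernstein's inequality, the last is very likely $O((\sqrt{J\lambda}+\lambda)/\sqrt n)=O(\lambda^{-3})$. It follows that $nV_n=4t+O(\sqrt{\lambda/n})$ as well. Proposition 5 applies. ∎

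## 5. The critical dimension

We return to the question of [PS]. Let $X_1,\dots,X_n$ be i.i.d. with positive density $f_\upsilon$, where $\Upsilon$ is the open ball of radius 2 in $\mathbb R^p$. The model and $p=p_n$ may depend on $n$. Write $l_u=\log f_u$ and $S_u=\nabla l_u$. Derivatives are multilinear maps with the operator norm.

Fix $s>1$ and put $k=\lceil s\rceil-1$. The class $\mathcal M(s,L)$ consists of models and targets satisfying the following for all $\upsilon,u,u'\in\Upsilon$ and all unit vectors $a,a_0,\dots,a_k$.

* **(A1)** The function $l_u(x)$ is $C^{k+1}$ in $u$, and
$$\|\nabla^{j+1}l_u[a_0,\dots,a_j]\|_{L^2(P_\upsilon)}\le L\quad(0\le j\le k),$$
$$\|(\nabla^{k+1}l_u-\nabla^{k+1}l_{u'})[a_0,\dots,a_k]\|_{L^2(P_\upsilon)}\le L|u-u'|^{s-k}.$$
* **(A2)** We have $E_\upsilon S_\upsilon=0$ and $E_\upsilon|a\cdot S_\upsilon|^3\le L$. The information satisfies $I(\upsilon):=\operatorname{Cov}_\upsilon S_\upsilon=-E_\upsilon\nabla S_\upsilon\ge L^{-1}\mathrm{Id}$.
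* **(A3)** For each $m$, some estimator based on $m$ observations satisfies $E_\upsilon|\hat\upsilon-\upsilon|^2\le Lp/m$ whenever $|\upsilon|\le1$.
* **(A4)** We have $\|\nabla^j\psi\|\le L$ for $1\le j\le k$, and $\nabla^k\psi$ is $(s-k)$-Hölder with constant $L$. The Jacobian $J=\nabla\psi$ satisfies $JJ^\top\ge L^{-1}I_q$.

Put $\Omega=JI^{-1}J^\top$. The efficient information and normalized score at $\upsilon$ are
$$D_n^2=n\,\Omega(\upsilon)^{-1},\qquad\xi_n=D_n\,\frac1n\sum_iJ(\upsilon)I(\upsilon)^{-1}S_\upsilon(X_i).$$

**Theorem 8.**

*(a) If $p_n=o(n^{1-1/s})$, then every sequence of $p_n$-dimensional models in $\mathcal M(s,L)$ admits priors satisfying (BvM) uniformly over $|\upsilon|\le1$.*

*(b) Otherwise, there are $p_n$-dimensional models in $\mathcal M(s,L)$, with $q=1$ and $L$ depending only on $s$, for which no priors do so.*

The exponent $1-1/s$ is known from frequentist estimation of smooth functionals in Gaussian shift models and of mean parameters [KZ, KL, CK]. Lin et al. [LSMDW] reach about $p=n^{2/3}$ for general Z-estimators by the jackknife. Our estimator extends the use of Taylor expansions on independent subsamples in [KL] to the inversion of a general score equation. The lower bound adapts the bump construction used in [KZ], which goes back to Nemirovski.

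*Proof.* The symbol $\lesssim$ hides constants independent of $n$, $p$ and $\upsilon$. Let $\alpha=\min(1,s-1)$.

By (A1), $u\mapsto a\cdot S_u$ is Lipschitz and $u\mapsto\nabla^2l_u[a_0,a_1]$ is $\alpha$-Hölder into $L^2(P_\upsilon)$. Minkowski's inequality gives $\|\sqrt{f_\upsilon}-\sqrt{f_u}\|_2\le L|\upsilon-u|/2$. By Cauchy–Schwarz,
$$|E_\upsilon g-E_ug|\lesssim|\upsilon-u|\big(\|g\|_{L^2(P_\upsilon)}+\|g\|_{L^2(P_u)}\big).\tag{14}$$
Hence $I$, $I^{-1}$, $J$, $\Omega$ and $\Omega^{-1}$ are uniformly bounded and $\alpha$-Hölder.

**Step 1: every sequence $\upsilon=\upsilon_n$ in the unit ball is regular.** Lyapunov's theorem gives $\xi_n\Rightarrow N(0,I_q)$. Let $M=I^{-1}J^\top\Omega^{-1}$, evaluated at $\upsilon$. The map $t\mapsto\psi(\upsilon+Mt)-\psi(\upsilon)$ has derivative $I_q+O(|t|^\alpha)$. It therefore has a continuous inverse $t(y)=y+O(|y|^{1+\alpha})$ on a ball of fixed radius. Put
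$$\upsilon_n(h)=\upsilon+d,\qquad d=M\,t(D_n^{-1}h)=MD_n^{-1}h+o(n^{-1/2}).$$
The log-likelihood ratio is
$$d\cdot\sum_iS_\upsilon(X_i)+\int_0^1(1-\tau)\sum_i\nabla^2l_{\upsilon+\tau d}(X_i)[d,d]\,d\tau .$$
The first term is $h\cdot\xi_n+o_P(1)$. The second has variance $O(n|d|^4)=o(1)$ and mean
$$-\tfrac n2\,d^\top I(\upsilon)d+O(n|d|^{2+\alpha})=-\tfrac12|h|^2+o(1).$$
This proves (6), with no condition on $p$.

**Step 2: inverting the population score.** Assume $p=o(n^{1-1/s})$. Choose $m=o(n)$ such that $\rho=\sqrt{p/m}$ satisfies
$$\sqrt n\,\rho^s\to0,\qquad\rho\sqrt{n/m}\to0.\tag{15}$$
Both limits hold for $m=n$, so they still hold if $m/n\to0$ slowly enough.

Compute $\hat\upsilon$ from one block of $m$ observations and project it onto the closed unit ball. Then $u:=\upsilon-\hat\upsilon=O_P(\rho)$. Condition on this block, on the event $|u|\le K\rho$. Constants may now depend on $K$, which is arbitrary.

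Let $H=I(\hat\upsilon)^{-1}$. For $0\le j\le k$, define the $j$-linear map
$$A_j=E_\upsilon\Big[\frac1{j!}H\nabla^jS_{\hat\upsilon}(X)+1_{\{j=1\}}\mathrm{Id}\Big].\tag{16}$$
All $A_j$ are bounded, and $|A_0|\lesssim\rho$. Since $A_1=H(E_\upsilon-E_{\hat\upsilon})\nabla S_{\hat\upsilon}$, inequality (14) gives $\|A_1\|\lesssim\rho$. So the polynomial map
$$G(v)=\sum_{j=0}^kA_j[v,\dots,v]$$
has Lipschitz constant $O(\rho)$ on balls of radius $O(\rho)$ about $0$.

Taylor's formula and $E_\upsilon S_\upsilon=0$ give $G(u)=u+O(\rho^s)$. Define $v_0=0$ and $v_{i+1}=G(v_i)$. By induction, $|v_i|\lesssim\rho$ and $|v_i-u|\lesssim\rho^{i+1}+\rho^s$ for $i\le k$. In particular,
$$|v_k-u|\lesssim\rho^s.\tag{17}$$

**Step 3: unbiased estimates of the iterates.** Put $U_0=0$ and
$$U_{i+1}=\hat A_0+\sum_{j=1}^k\hat A_j[U_i^{(1)},\dots,U_i^{(j)}].$$
Here $U_i^{(1)},\dots,U_i^{(k)}$ are copies of $U_i$ computed on disjoint blocks. The $\hat A_j$ are empirical versions of (16) on a fresh block of size $m$. The number of blocks needed for $U_k$ depends only on $k$. By independence and multilinearity, $EU_i=v_i$.

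We claim that, for all unit vectors $a$,
$$\operatorname{Var}(a\cdot U_i)\lesssim1/m.\tag{18}$$
This is trivial for $i=0$. Suppose that it holds for $i$. Then $E|U_i|^2\lesssim\rho^2+p/m\lesssim\rho^2$. For a deterministic $j$-linear form $B$, the Efron–Stein inequality gives
$$\operatorname{Var}B[U_i^{(1)},\dots,U_i^{(j)}]\lesssim\|B\|^2\rho^{2j-2}/m.\tag{19}$$
Indeed, given all arguments but one, the form is linear in the remaining argument, with norm at most $\|B\|$ times the product of the other lengths.

Conditioning on the copies of $U_i$, and using (A1) and (19), we get for $j\ge1$
$$\operatorname{Var}\big(a\cdot\hat A_j[U_i^{(1)},\dots,U_i^{(j)}]\big)\lesssim\frac{\rho^{2j}+\|A_j\|^2\rho^{2j-2}}m\lesssim\frac{\rho^2}m.\tag{20}$$
For $j=1$ the last step uses $\|A_1\|\lesssim\rho$. Since $\operatorname{Var}(a\cdot\hat A_0)\lesssim1/m$, (18) follows for $i+1$.

**Step 4: an efficient estimator.** Compute $k$ copies of $U_k$ on disjoint blocks. Compute one more version $U^*$ on further blocks, but in its last iteration use all the $n'=n-O(m)$ remaining observations to form the $\hat A_j$. Define
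$$T_n=\psi(\hat\upsilon)+J(\hat\upsilon)U^*+\sum_{j=2}^k\frac1{j!}\nabla^j\psi(\hat\upsilon)[U_k^{(1)},\dots,U_k^{(j)}].$$
Its conditional mean is the Taylor polynomial of $\psi$ at $\hat\upsilon$, evaluated at the increment $v_k$. By (17) and (A4), this is $\psi(\upsilon)+O(\rho^s)$.

By (19) and (20), $T_n-ET_n$ equals the centred average of $J(\hat\upsilon)HS_{\hat\upsilon}$ over the last $n'$ observations, plus a term of $L^2$-norm $O(\rho/\sqrt m)$. The function being averaged differs from $J(\upsilon)I(\upsilon)^{-1}S_\upsilon$ by $O(\rho^\alpha)$ in $L^2(P_\upsilon)$. Use (15) and $n'/n\to1$, and then let $K\to\infty$. This gives
$$T_n=\psi(\upsilon)+\frac1n\sum_{i=1}^nJ(\upsilon)I(\upsilon)^{-1}S_\upsilon(X_i)+o_P(n^{-1/2})$$
along every sequence in the unit ball. With $V_n=\Omega(\hat\upsilon)/n$, Theorem 3 proves (a).

**Step 5: impossibility.** Work along a subsequence on which $p\ge cn^{1-1/s}$, with $n$ large. Take the model $N(\upsilon,I_p)$, which satisfies (A1)–(A3). Put
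$$d=\min(p-1,\lceil n^{1-1/s}\rceil),\qquad\delta=\tfrac1{16}\sqrt{d/n}.$$
Then $d\to\infty$, $\delta\to0$ and $\sqrt n\,\delta^s\asymp1$.

In a $d$-dimensional subspace orthogonal to $e_1$, choose a maximal $4\delta$-separated subset $z_1,\dots,z_N$ of the ball of radius $8\delta$. Comparing volumes gives $N\ge2^d$. The likelihood ratios $L_j=dP_{n,z_j}/dP_{n,0}$ satisfy $E_0L_j^2=e^{n|z_j|^2}\le e^{d/4}$. Averaging over independent random signs shows that there are $\sigma_j\in\{-1,1\}$ with
$$E_0\Big(\frac1N\sum_j\sigma_jL_j\Big)^2\le\frac{e^{d/4}}{2^d}\to0.\tag{21}$$

Let $\chi$ be smooth, with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. Define
$$\psi(\upsilon)=\upsilon_1+\delta^s\sum_j\sigma_j\,\chi\big(|\upsilon-z_j|^2/\delta^2\big).$$
The bumps have disjoint supports. The $i$th derivative of their sum is $O(\delta^{s-i})$ for $i\le k+1$, with constants independent of $p$. Between $u$ and $u'$, the $k$th derivative therefore changes by at most a constant times
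$$\min(\delta^{s-k},\,\delta^{s-k-1}|u-u'|)\le|u-u'|^{s-k}.$$
Also $\nabla\psi=e_1+O(\delta^{s-1})$. So (A4) holds. For the remaining $n$, take the same model with $\psi(\upsilon)=\upsilon_1$.

At $z_j$ we have $\psi(z_j)=\sigma_j\delta^s$, $D_n=\sqrt n$ and $\xi_n=\sqrt n\,\bar X_1$, where $\bar X_1$ is the first coordinate of the sample mean. If uniform BvM priors existed, Theorem 3 would give an estimator with
$$T_n-\bar X_1=\sigma_j\delta^s+o_P(n^{-1/2})$$
under $z_j$, uniformly in $j$. Then $\hat\sigma=\operatorname{sign}(T_n-\bar X_1)$ would satisfy
$$E_0\Big[\hat\sigma\,\frac1N\sum_j\sigma_jL_j\Big]=\frac1N\sum_j\sigma_jE_{z_j}\hat\sigma\to1 .$$
This contradicts (21). ∎

**Example: logistic regression.** Let $Z\in\mathbb R^p$ have a known law that is isotropic and sub-Gaussian, uniformly in $p$. Let $P(Y=1\mid Z)=1/(1+e^{-\upsilon\cdot Z})$ and $\psi(\upsilon)=\upsilon_1$.

Each derivative in (A1) is bounded by a constant times $\prod_i|a_i\cdot Z|$, so (A1) holds for every $s$. For a large constant $M$ we have $E[(a\cdot Z)^2;\,|\upsilon\cdot Z|\le M]\ge1/2$, which gives the lower bound in (A2).

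For (A3), minimize
$$E\log(1+e^{u\cdot Z})-u\cdot \frac1m\sum_{i=1}^mY_iZ_i$$
over $|u|\le1$. By strong convexity, the error is at most a constant times $|m^{-1}\sum_iY_iZ_i-E(YZ)|$, whose second moment is at most $p/m$.

So the model lies in $\mathcal M(s,L_s)$ for every $s$. For any $\epsilon>0$ and $p\le n^{1-\epsilon}$, there are proper priors under which the posterior of $\upsilon_1$ satisfies (BvM) uniformly over $|\upsilon|\le1$, with no sparsity assumption.

## References

* [B] C. R. Blyth. On minimax statistical decision procedures and their admissibility. *Ann. Math. Statist.* 22 (1951).
* [BK] P. J. Bickel, B. J. K. Kleijn. The semiparametric Bernstein–von Mises theorem. *Ann. Statist.* 40 (2012).
* [C] I. Castillo. A semiparametric Bernstein–von Mises theorem for Gaussian process priors. *Probab. Theory Related Fields* 152 (2012).
* [CK] W. Chang, A. K. Kuchibhotla. Sharp debiasing for smooth functional estimation in Banach spaces. arXiv:2604.01470.
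* [CR] I. Castillo, J. Rousseau. A Bernstein–von Mises theorem for smooth functionals in semiparametric models. *Ann. Statist.* 43 (2015).
* [DRS] H. Duanmu, D. M. Roy, A. Smith. Existence of matching priors on compact spaces. arXiv:2011.03655.
* [E] I. Ekeland. On the variational principle. *J. Math. Anal. Appl.* 47 (1974).
* [HS] P. R. Halmos, L. J. Savage. Application of the Radon–Nikodym theorem to the theory of sufficient statistics. *Ann. Math. Statist.* 20 (1949).
* [K] Anya Katsevich. Improved dimension dependence in the Bernstein–von Mises theorem via a new Laplace approximation bound. arXiv:2308.06899.
* [KK] Alexander Katsevich, Anya Katsevich. High-dimensional Laplace asymptotics up to the concentration threshold. arXiv:2602.23151.
* [KL] V. Koltchinskii, M. Li. Functional estimation in high-dimensional and infinite-dimensional models. arXiv:2310.16129.
* [KZ] V. Koltchinskii, M. Zhilova. Efficient estimation of smooth functionals in Gaussian shift models. *Ann. Inst. H. Poincaré Probab. Statist.* 57 (2021).
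* [LSMDW] L. Lin, F. Su, W. Mou, P. Ding, M. J. Wainwright. When is it worthwhile to jackknife? Breaking the quadratic barrier for Z-estimators. arXiv:2411.02909.
* [MN] U. K. Müller, A. Norets. Coverage inducing priors in nonstandard inference problems. *J. Amer. Statist. Assoc.* 111 (2016).
* [PS] M. Panov, V. Spokoiny. Finite sample Bernstein–von Mises theorem for semiparametric problems. *Bayesian Anal.* 10 (2015); arXiv:1310.7796.
* [R] P. Rosa. Semiparametric Bernstein–von Mises theorems from Stein's method. arXiv:2609.37939.
* [RBGK] Y. Ritov, P. J. Bickel, A. C. Gamst, B. J. K. Kleijn. The Bayesian analysis of complex, high-dimensional models: can it be CODA? *Statist. Sci.* 29 (2014).
* [RR] V. Rivoirard, J. Rousseau. Bernstein–von Mises theorem for linear functionals of the density. *Ann. Statist.* 40 (2012).
* [RV] K. Ray, A. W. van der Vaart. Semiparametric Bayesian causal inference. *Ann. Statist.* 48 (2020).
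* [S] V. Spokoiny. Mixed Laplace approximation for marginal posterior and Bayesian inference in error-in-operator model. arXiv:2305.09336.
* [V] A. W. van der Vaart. *Asymptotic Statistics.* Cambridge University Press, 1998.
* [YFHR] A. Yiu, E. Fong, C. Holmes, J. Rousseau. Semiparametric posterior corrections. arXiv:2306.06059.
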